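\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\mfg}{\lie{g}}
\newcommand{\mfs}{\lie{s}}
\newcommand{\mfa}{\lie{a}}
\newcommand{\mfb}{\lie{b}}
\newcommand{\su}{\lie{su}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
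\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Generalised Einstein Riemannian Lie groups in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the left-invariant generalised Einstein metrics of Riemannian signature on Lie groups, in every dimension and for every left-invariant divergence operator. Each of them is built from a flat factor and two compact semisimple Lie algebras, coupled by a linear contraction which satisfies one explicit algebraic equation. We deduce which Lie algebras carry such a metric, and show that one of these metrics fails to be Bismut flat precisely when the Levi factor has at least two simple ideals. We then solve the equation completely up to dimension ten. An example in dimension sixteen shows that the pattern found there does not persist.
\end{abstract}
\maketitle

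\section{Introduction}

A left-invariant generalised Riemannian metric on a Lie group with Lie algebra $\mfg$ is given by a scalar product $g$ and a closed three-form $H$ on $\mfg$. Its generalised Ricci tensor depends in addition on a divergence operator $\delta\in(\mfg\oplus\mfg^*)^*$, and the data are called \emph{generalised Einstein} if this tensor vanishes. Basic examples are the pairs $(g,H)$ for which the Bismut connections $\nabla^\pm=\nabla^g\pm\frac12H$ are flat, such as a bi-invariant metric with its Cartan three-form.

Cort\'es and Krusche \cite{CK} classified the three-dimensional solutions. Cort\'es, Freibert and Galdeano \cite{CFG} proved that the Riemannian problem reduces to the commutator ideal, and classified the Riemannian solutions which are solvable or four-dimensional. Their reduction gives no information on perfect Lie algebras. For compact groups, Fusi, Lafuente and Stanfield \cite{FLS} found solutions which are not bi-invariant. Chen, Yu, Chen and Ni \cite{CYCN} then parametrised, by nilpotent endomorphisms, the Bismut Ricci-flat pairs on a compact semisimple group for which $[H]$ is the Cartan class of a \emph{definite} invariant form. They also proved that on a compact simple group all such pairs are bi-invariant, answering a question of Lauret and Will \cite{LW}. All Riemannian solutions on groups found in these works are Bismut flat. Non-flat ones on other homogeneous spaces were constructed in \cite{PR1,PR2,LW}.

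In this paper we treat the Riemannian problem with no assumption on $\mfg$, $H$ or $\delta$. Our main result is Theorem \ref{th:main}. It shows that the divergence operator decouples, that $\mfg$ is an explicit extension of a compact semisimple Lie algebra $\mfs$, and that, up to a twist by a nilpotent endomorphism, the structure on $\mfs$ is determined by a splitting $\mfs=\mfs_+\oplus\mfs_-$, an invariant scalar product and a contraction $P\colon\mfs_+\to\mfs_-$ satisfying equation \eqref{eq:coupling}. The solutions of \cite{CYCN} are those for which one summand vanishes.

Two sharp statements follow. Corollary \ref{co:algebras} identifies the Lie algebras admitting a solution, and shows that a solution which is not Bismut flat exists on such a Lie algebra if and only if its Levi factor has at least two simple ideals. Corollary \ref{co:classes} shows that a non-degenerate torsion class on a compact semisimple group contains such a solution if and only if it is indefinite. In Theorem \ref{th:ten} we extend the Riemannian classification of \cite{CFG} from dimension four to dimension ten. Exactly two non-flat families occur, starting in dimensions six and nine.

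Some ingredients have been used before. The splitting of Killing fields in Lemma \ref{le:Killing} and the use of nilpotent endomorphisms appear in \cite{CYCN}, and Lemma \ref{le:Ozeki} is a version of a theorem of Ozeki \cite{Oz}. We include proofs of the forms we need. In physics, the structures associated with $P$ describe two Wess--Zumino--Witten models coupled through their currents, and \eqref{eq:coupling} is the vanishing of their one-loop beta function, see \cite{GS1,GS2} and the related equation in \cite{Ts}. The solutions in Example \ref{ex:partial} are close relatives of the coset models of \cite{GMM}. The point here is that the coupled structures account for \emph{all} solutions.

We do not solve \eqref{eq:coupling} in every dimension. Up to dimension ten, every solution comes from a homomorphism defined on a subalgebra, and it is natural to expect this in general. Example \ref{ex:su3} disproves that expectation, and an explicit list in higher dimensions remains open. Our arguments use positivity throughout and say nothing about the Lorentzian part of \cite{CFG}.

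Section \ref{sec:condition} removes the divergence operator from the equations and introduces the coupled structures. Section \ref{sec:structure} contains the structure theorem, and Section \ref{sec:low} the classification in low dimensions and the counterexample.

\section{The generalised Einstein condition in Riemannian signature}\label{sec:condition}

\subsection{Bismut connections and the divergence operator}
We follow the notation of \cite{CFG}. Thus $(\mfg,H,\cG_g)$ is a generalised Riemannian Lie algebra, $E=\mfg\oplus\mfg^*$ carries the Dorfman bracket $[\cdot,\cdot]_H$, and $\pi_\pm X=\frac12(X\pm X^\flat)\in E_\pm$ for $X\in\mfg$. We write $G$ and $S$ for the simply connected groups of $\mfg$ and $\mfs$. An \emph{isometry} of pairs $(g,H)$ is required to preserve both tensors.

Let $\nabla$ be the Levi-Civita connection, put $H_XY:=H(X,Y,\cdot)^\sharp$ and $\nabla^\pm_X:=\nabla_X\pm\frac12H_X$. With $H^2(X,Y)=\sum_{i,j}H(X,e_i,e_j)H(Y,e_i,e_j)$, one has \cite{GSt}
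\begin{equation}\label{eq:basic}
\begin{gathered}
\nabla^+_XY-\nabla^-_YX=[X,Y]\,,\qquad g(R^+(X,Y)Z,W)=g(R^-(Z,W)X,Y)\,,\\
\Ric^+=\Ric^g-\tfrac14H^2-\tfrac12d^*H\,.
\end{gathered}
\end{equation}
The pair $(g,H)$ is \emph{Bismut Ricci-flat} if $\Ric^+=0$ and \emph{Bismut flat} if $R^+=0$. We call the rank of $R^+\colon\Lambda^2\mfg\to\lie{so}(\mfg)$ the \emph{curvature rank}. By \eqref{eq:basic}, it does not change when $H$ is replaced by $-H$.

Define $A^\pm_Y\in\mathrm{End}(\mfg)$ by $A^\pm_YX:=\nabla^\pm_XY$, and encode $\delta\in E^*$ by the two vectors $V_\pm\in\mfg$ with
\[
g(V_\pm,Y)=\delta(Y\pm Y^\flat)\,.
\]
By \cite{CK}, see \cite[Proposition 2.15]{CFG}, the generalised Einstein condition is
\[
\tr(\Gamma_v\circ\Gamma_u)=\delta(\pi_+[v,u]_H)=\delta(\pi_-[u,v]_H)\qquad(u\in E_+,\ v\in E_-)\,,
\]
where $\Gamma_u=\pi_+\circ[u,\cdot]_H|_{E_-}$ and $\Gamma_v=\pi_-\circ[v,\cdot]_H|_{E_+}$. For $u=\pi_+Y$ and $v=\pi_-X$, \cite[Remark 2.17]{CFG} gives $\Gamma_u\pi_-=-\frac12\pi_+A^+_Y$ and $\Gamma_v\pi_+=-\frac12\pi_-A^-_X$ on $\mfg$. The condition therefore reads
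\begin{equation}\label{eq:gE}
-\tr(A^-_XA^+_Y)=g(\nabla^+_XV_+,Y)=g(\nabla^-_YV_-,X)\qquad(X,Y\in\mfg)\,.
\end{equation}
If $\mfg$ is unimodular, then
\begin{equation}\label{eq:RicA}
\Ric^+(X,Y)=-\tr(A^-_XA^+_Y)\,.
\end{equation}
Indeed, by the first identity in \eqref{eq:basic}, the map $U\mapsto R^+(U,X)Y$ equals $A^+_{\nabla^+_XY}-[\nabla^+_X,A^+_Y]-A^+_YA^-_X$. The trace of the first term is the divergence of a left-invariant vector field, which is zero.

\begin{proposition}\label{pro:divergence}
The quadruple $(\mfg,H,\cG_g,\delta)$ is generalised Einstein if and only if $(g,H)$ is Bismut Ricci-flat and $\nabla^+V_+=\nabla^-V_-=0$.
\end{proposition}
\begin{proof}
Under either hypothesis $\ad_X$ is skew-symmetric for all $X\perp[\mfg,\mfg]$. This follows from \cite[Theorem 3.1]{CFG} in the first case, and from $\Ric^g\geq0$ and \cite[Lemma 2.3]{Mi} in the second. Hence $\mfg$ is unimodular and \eqref{eq:RicA} applies. In view of \eqref{eq:gE}, it suffices to show that $\langle\Ric^+,\nabla^+V^\flat\rangle=0$ for all $V\in\mfg$, where $\langle\cdot,\cdot\rangle$ is the full tensor contraction. For then \eqref{eq:gE} implies $|\Ric^+|^2=0$.

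Put $T:=\Ric^g-\frac14H^2$. The scalar curvature and $|H|^2$ are constant, so the contracted Bianchi identity and $dH=0$ give $(\operatorname{div}T)(V)=\frac14\langle d^*H,V\hook H\rangle$. As left-invariant vector fields are divergence-free, we may integrate by parts pointwise:
\[
\langle T,\nabla V^\flat\rangle=-\tfrac14\langle d^*H,V\hook H\rangle\,,\qquad\langle d^*H,\nabla V^\flat\rangle=(d^*d^*H)(V)=0\,.
\]
The claim follows from $\Ric^+=T-\frac12d^*H$ and $\nabla^+V^\flat=\nabla V^\flat-\frac12V\hook H$.
\end{proof}

\subsection{Couplings on compact semisimple Lie algebras}
\begin{definition}
A \emph{coupling} on a compact semisimple Lie algebra $\mfs$ consists of a decomposition $\mfs=\mfs_+\oplus\mfs_-$ into ideals, which may be zero, an invariant scalar product $q$, and a linear map $P\colon\mfs_+\to\mfs_-$ of operator norm less than one. It defines a scalar product $g_P$ and a three-form $H_P$ by
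\begin{align*}
g_P(X+Z,X+Z)&=q(X,X)+q(Z,Z)-2q(PX,Z)&&(X\in\mfs_+,\ Z\in\mfs_-)\,,\\
H_P(U,V,\cdot)&=\pm g_P([U,V],\cdot)&&(U,V\in\mfs_\pm)\,.
\end{align*}
Taking adjoints with respect to $q$, we put $N:=(1-P^*P)^{-1}$, $\bar N:=(1-PP^*)^{-1}$ and
\[
D_YX:=P[Y,X]-[PY,PX]\,,\qquad\bar D_ZW:=P^*[Z,W]-[P^*Z,P^*W]
\]
for $X,Y\in\mfs_+$ and $Z,W\in\mfs_-$. We call the coupling \emph{Einstein} if
\begin{equation}\label{eq:coupling}
\tr\bigl(D_Y\,N\,\bar D_Z\,\bar N\bigr)=0\qquad\text{for all }Y\in\mfs_+,\ Z\in\mfs_-\,.
\end{equation}
\end{definition}

Let $\eta:=q|_{\mfs_+}-q|_{\mfs_-}$, and let $B$ be the two-form which vanishes on $\Lambda^2\mfs_\pm$ and satisfies $B(X,Z)=q(PX,Z)$. Then
\begin{equation}\label{eq:class}
H_P=\eta([\cdot,\cdot],\cdot)+dB\,,
\end{equation}
so $H_P$ is closed. Exchanging $\mfs_+$ with $\mfs_-$ and $P$ with $P^*$ preserves $g_P$ and \eqref{eq:coupling}, and changes the sign of $H_P$. We write $U_\pm=\pr_\pm U$ for the components of $U\in\mfs$.

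\begin{proposition}\label{pro:coupling}
Let $\mfs=\mfs_+\oplus\mfs_-$ be compact semisimple.
\begin{enumerate}[(a)]
\item A left-invariant pair $(g,H)$ on $S$ comes from a coupling with this decomposition if and only if the right-invariant vector fields defined by $\mfs_\pm$ are $\nabla^\pm$-parallel.
\item The pair $(g_P,H_P)$ is Bismut Ricci-flat if and only if the coupling is Einstein.
\item We have $g_P(R^+(U,U')V,V')=q(\cR(U_+,U'_+)V_-,V'_-)$, where
\begin{equation}\label{eq:curv}
\cR(X,Y)=D_YND_X^*-D_XND_Y^*-\ad_{D_XY}\,.
\end{equation}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $(g,H)=(g_P,H_P)$ and $X\in\mfs_+$. The Koszul formula reads
\[
2g(\nabla^-_XU,V)=g([X,U],V)-g([U,V],X)+g([V,X],U)-H(X,U,V)\,.
\]
This vanishes whenever each of $U,V$ lies in $\mfs_+$ or $\mfs_-$. Hence $\nabla^-_X=0$ on $\mfs$, and in the same way $\nabla^+_Z=0$ for $Z\in\mfs_-$. Thus
\begin{equation}\label{eq:connections}
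\nabla^+_U=H_{U_+}\,,\qquad\nabla^-_U=-H_{U_-}\,.
\end{equation}
The right-invariant field $X^R$ commutes with left-invariant fields, so \eqref{eq:basic} gives $\nabla^+_VX^R=\nabla^-_XV=0$ at the identity. Since $\mfs_+$ is an ideal, left translation shows that $\nabla^+X^R=0$ everywhere. The case of $\mfs_-$ is symmetric.

Conversely, parallel fields have constant scalar products, so $g|_{\mfs_\pm}$ is $\Ad$-invariant. This defines $q$. The mixed part of $g$ defines $P$, which has norm less than one because $g$ is positive definite. Evaluating the torsion $\pm H$ of $\nabla^\pm$ on two parallel fields and using $[U^R,V^R]=-[U,V]^R$ gives $H=H_P$.

(b) By \eqref{eq:RicA} and \eqref{eq:connections}, $\Ric^+(Y,Z)=\tr(H_Z\pr_+H_Y\pr_-)$. This vanishes if $Y\in\mfs_-$ or $Z\in\mfs_+$, since $H_U\mfs_\pm\subseteq\mfs_\pm$ for $U\in\mfs_\pm$. Now let $Y\in\mfs_+$, $W\in\mfs_-$ and $U:=H_YW$. For $X\in\mfs_+$ and $W'\in\mfs_-$ we have
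\begin{align*}
q(U_+-P^*U_-,X)&=H(Y,W,X)=q(P[Y,X],W)\,,\\
q(U_--PU_+,W')&=H(Y,W,W')=q([PY,W],W')\,.
\end{align*}
Solving for $U$ gives
\begin{equation}\label{eq:HYW}
U_+=ND_Y^*W\,,\qquad U_--PU_+=[PY,W]\,.
\end{equation}
By symmetry, $(H_ZX)_-=-\bar N\bar D_Z^*X$ for $Z\in\mfs_-$. Therefore $\Ric^+(Y,Z)=-\tr(\bar N\bar D_Z^*ND_Y^*)$, which is minus the left-hand side of \eqref{eq:coupling}.

(c) By \eqref{eq:connections}, $R^+(U,U')=[H_X,H_Y]-H_{[X,Y]}$ with $X=U_+$ and $Y=U'_+$. This skew-symmetric operator annihilates $\mfs_+$ by (a). For $Z,W\in\mfs_-$, the identity $g_P(U,U)=q(N^{-1}U_+,U_+)+|U_--PU_+|_q^2$ and \eqref{eq:HYW} give
\[
g_P(H_YZ,H_XW)=q(D_XND_Y^*Z,W)-q([PX,[PY,Z]],W)\,.
\]
Together with $g_P(H_{[X,Y]}Z,W)=q([P[X,Y],Z],W)$, this yields \eqref{eq:curv}.
\end{proof}

\begin{example}\label{ex:partial}
Call $P$ a \emph{partial homomorphism} if $P=\sigma\circ\pr_\Delta$, where $\pr_\Delta$ is the orthogonal projection onto a subalgebra $\Delta\subseteq\mfs_+$ and $\sigma\colon\Delta\to\mfs_-$ is a homomorphism of norm less than one. Every such coupling is Einstein. Indeed, $[\Delta,\Delta^\perp]\subseteq\Delta^\perp$ gives
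\[
D_XY=\sigma\pr_\Delta[X^\perp,Y^\perp]\,,
\]
so $D_Y$ vanishes on $\Delta$, while $N\bar D_Z$ takes values in $\Delta$.

For $X,Y\in\Delta^\perp$ we have $ND_X^*Z=-[X,P^*Z]$, and the Jacobi identity turns \eqref{eq:curv} into $\cR(X,Y)=-\ad_{D_XY}\circ(1-PP^*)$. Also $\cR(X,\cdot)=0$ for $X\in\Delta$. Hence
\begin{equation}\label{eq:rank}
\text{the curvature rank equals }\dim\sigma\bigl(\pr_\Delta[\Delta^\perp,\Delta^\perp]\bigr)\,.
\end{equation}
In particular, homomorphisms $P$ give Bismut flat pairs. Every $P$ of rank one is a partial homomorphism, and its curvature rank is one because $\mfs_+$ is perfect. On $\su(2)\oplus\su(2)$, with $de^1=-e^{23}$, $df^1=-f^{23}$ and cyclically, the couplings of rank one give
\begin{align*}
g&=a\sum_i(e^i)^2+b\sum_i(f^i)^2-t\,(e^3\otimes f^3+f^3\otimes e^3)\,,\\
H&=a\,e^{123}-b\,f^{123}-t\,e^{12}\wedge f^3+t\,f^{12}\wedge e^3\,,
\end{align*}
where $a,b>0$ and $0<t<\sqrt{ab}$.
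\end{example}

\begin{definition}
A \emph{twist} of a coupling is a Lie algebra endomorphism $\gamma$ of $\mfs$ which is nilpotent as a linear map and satisfies $P\circ\ad_{U_+}=\ad_{U_-}\circ P$ for all $U\in\gamma(\mfs)$.
\end{definition}

The last condition says exactly that $\Ad(\gamma(S))$ preserves $g_P$, and then it also preserves $H_P$. Here $\gamma$ also denotes the corresponding endomorphism of $S$.

\begin{lemma}\label{le:twist}
If $\gamma$ is a twist, then $\Phi(x):=x\gamma(x)^{-1}$ is an isometry from the left-invariant pair $((1-\gamma)^*g_P,(1-\gamma)^*H_P)$ on $S$ to $(g_P,H_P)$.
\end{lemma}
\begin{proof}
The map $\Phi$ intertwines left translation by $x$ with $y\mapsto xy\gamma(x)^{-1}$, which preserves $(g_P,H_P)$. Its differential at the identity is the invertible map $1-\gamma$. So $\Phi$ is a local isometry, and it is bijective as $S$ is compact and simply connected.
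\end{proof}

\section{The structure of generalised Einstein Riemannian Lie algebras}\label{sec:structure}

We state the main theorem and its consequences first. The two propositions on which it rests are proved in the subsections that follow.

\begin{theorem}\label{th:main}
Let $(\mfg,H,\cG_g)$ be a generalised Riemannian Lie algebra and $\delta\in E^*$. Then $(\mfg,H,\cG_g,\delta)$ is generalised Einstein if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item There is an orthogonal decomposition $\mfg=\mfs\oplus\mfb\oplus\mfa$ into a compact semisimple subalgebra $\mfs$, an Abelian subalgebra $\mfb$ normalising $\mfs$, and an Abelian ideal $\mfa$. Moreover, $\mfs\oplus\mfb$ acts skew-symmetrically on $\mfa$, $\mfb$ acts skew-symmetrically on $\mfs$, and $H\in\Lambda^3\mfs^*$.
\item There are an Einstein coupling on $\mfs$ and a twist $\gamma$ of it such that
\[
g|_{\mfs}=(1-\gamma)^*g_P\,,\qquad H=(1-\gamma)^*H_P\,.
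\]
\item $\nabla^+V_+=\nabla^-V_-=0$.
\end{enumerate}
In this case $(G,g,H)$ is isometric to $(S,g_P,H_P)\times\bR^m$ with $m=\dim(\mfb\oplus\mfa)$. It is Bismut flat if and only if the coupling can be chosen with $P=0$.
\end{theorem}
\begin{proof}
Proposition \ref{pro:divergence} separates off (iii) and leaves the equation $\Ric^+=0$. Proposition \ref{pro:reduction} reduces this equation to (i) and the same equation on $\mfs$. The latter implies (ii) by Proposition \ref{pro:semisimple}, and follows from (ii) by Proposition \ref{pro:coupling} and Lemma \ref{le:twist}. The same results give the last two assertions.
\end{proof}

\begin{remark}
There are no hidden constraints on these data. Derivations of $\mfs$ are inner, so skew-symmetric ones generate isometries of $(S,g)$ and preserve the harmonic form $H$. Thus $H$ is automatically closed on $\mfg$. By \eqref{eq:LC} below, (iii) means that the $\mfa$-component of $V_\pm$ is central and that its $\mfs$-component commutes with $\mfb$ and is $\nabla^\pm$-parallel on $S$.
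\end{remark}

\begin{corollary}\label{co:algebras}
A Lie algebra $\mfg$ admits a Riemannian generalised Einstein structure if and only if $\mfg\cong\lie u\ltimes\bR^k$ for a compact Lie algebra $\lie u$ and a representation $\lie u\to\lie{so}(k)$. In this case, it admits one which is not Bismut flat if and only if its Levi factor has at least two simple ideals.
\end{corollary}
\begin{proof}
In Theorem \ref{th:main}, $\lie u:=\mfs\oplus\mfb$ is a compact Lie algebra and $\mfs$ is a Levi factor. Conversely, given $\lie u\ltimes\bR^k$, take $\mfs=[\lie u,\lie u]$, let $\mfb$ be the centre of $\lie u$, and choose $\gamma=0$, $\delta=0$ and any Einstein coupling, for instance $P=0$. If $\mfs$ has at most one simple ideal, then $\mfs_+$ or $\mfs_-$ vanishes, which forces $P=0$. Otherwise there is a coupling of rank one, which is not Bismut flat by Example \ref{ex:partial}.
\end{proof}

For semisimple $\mfs$, every class in $H^3(\mfs)$ is represented by $\kappa([\cdot,\cdot],\cdot)$ for a unique invariant symmetric bilinear form $\kappa$. The definite case of the next statement is due to \cite{CYCN}.

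\begin{corollary}\label{co:classes}
Let $\mfs$ be compact semisimple. If $\kappa$ is semidefinite, then every Riemannian generalised Einstein structure on $\mfs$ with $H$ in the class of $\kappa$ is Bismut flat. If $\kappa$ is non-degenerate and indefinite, then its class contains one which is not.
\end{corollary}
\begin{proof}
All classes in $H^3(S)$ are primitive, so the map $\Phi$ of Lemma \ref{le:twist} acts on them as $1-\gamma^*$. By \eqref{eq:class} we get $\kappa=\eta-\gamma^*\eta$, that is, $\eta=\sum_{j\geq0}(\gamma^j)^*\kappa$. If $\kappa$ is semidefinite, then so is $\eta$, and $\mfs_+$ or $\mfs_-$ vanishes. For the second claim take $\eta=\kappa$, $\gamma=0$ and $P$ of rank one.
\end{proof}

\subsection{Reduction to the Levi factor}
\begin{proposition}\label{pro:reduction}
The pair $(g,H)$ is Bismut Ricci-flat if and only if condition (i) of Theorem \ref{th:main} holds and $(g|_{\mfs},H)$ is Bismut Ricci-flat on $\mfs$. In this case $(G,g,H)$ is isometric to $(S,g|_{\mfs},H)\times\bR^m$.
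\end{proposition}
\begin{proof}
Assume (i), and let $\nabla^{\mfs}$ be the Levi-Civita connection of $\mfs$. The Koszul formula gives
\begin{equation}\label{eq:LC}
\nabla_X=\nabla^{\mfs}_X\oplus0\oplus\ad_X|_{\mfa}\ \ (X\in\mfs)\,,\qquad\nabla_X=\ad_X\ \ (X\in\mfb)\,,\qquad\nabla_X=0\ \ (X\in\mfa)\,.
\end{equation}
So $\mfs$ and $\mfb\oplus\mfa$ define parallel distributions, and the second has flat leaves. Hence $G=S\times\bR^m$ isometrically. As $H$ is closed and annihilates $\bR^m$, it is pulled back from $S$. It remains to show that $\Ric^+=0$ implies (i).

We have $\Ric^g=\frac14H^2\geq0$. By the splitting theorem \cite{CG}, $G=M\times\bR^m$ isometrically, where $M$ contains no line, and isometries respect this product. Being homogeneous, $M$ is compact. Both foliations are left-invariant, so their leaves through the identity $(o,0)$ are subgroups, with orthogonal Lie algebras $\mfs$ and $\lie f$. The first subgroup is compact and simply connected, so $\mfs$ is compact semisimple. Since $\Ric^g$ vanishes on $\lie f$, we get $H\in\Lambda^3\mfs^*$.

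Identify $\lie f$ with $\bR^m$. Let $\mfa\subseteq\lie f$ consist of the elements acting trivially on $M$ and by translations on $\bR^m$. This is an Abelian ideal, on which $\mfg$ acts through $\lie{so}(m)$. The quotient $\mfg/\mfa$ embeds in $\lie{isom}(M)\oplus\lie{so}(m)$, so it is a compact Lie algebra. Let $\mfb$ be the orthogonal complement of $\mfa$ in $\lie f$. The linear parts of the elements of $G$ preserve $\mfb$. Hence the connected stabiliser $U$ of the subspace $\mfb\subseteq\bR^m$ has Lie algebra $\lie u=\mfs\oplus\mfb\cong\mfg/\mfa$ and acts transitively on $\mfb$.

The commutator subgroup of $U$ is compact, so it fixes a point of $\mfb$. Being normal in $U$, it fixes all of $\mfb$, and in particular the origin. Thus $[\lie u,\lie u]\subseteq\mfs$, so $[\mfb,\mfs]\subseteq\mfs$ and $[\mfb,\mfb]\subseteq\mfs\cap\lie f=0$. Finally, let $Z\in\mfb$ and $X\in\mfs$. In $[Z,X]=\nabla_ZX-\nabla_XZ$ the last term lies in $\lie f$ and the others lie in $\mfs$. So $\ad_Z|_{\mfs}=\nabla_Z|_{\mfs}$ is skew-symmetric.
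\end{proof}

\subsection{The compact semisimple case}
Let $(g,H)$ be a left-invariant Bismut Ricci-flat pair on the compact simply connected group $S$. Let $I$ be the identity component of its isometry group, $\lie i$ its Lie algebra, and $L\subseteq I$ the stabiliser of the identity of $S$. We regard $S$ as the subgroup of left translations.

Denote by $\lie p_\pm$ the space of $\nabla^\pm$-parallel vector fields. A vector field $V$ belongs to $\lie p_\pm$ if and only if it is Killing and $dV^\flat=\pm V\hook H$. Such a field preserves $H$. Since $I$ preserves $\nabla^\pm$, the spaces $\lie p_\pm$ are ideals of $\lie i$.

\begin{lemma}[cf.\ \cite{CYCN}]\label{le:Killing}
We have $\lie i=\lie p_++\lie p_-$.
\end{lemma}
\begin{proof}
We identify vectors with one-forms and use the $L^2$-product of differential forms. For a coclosed one-form $\alpha$, Bochner's formula and $\Ric^g=\frac14H^2$ give
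\[
\|d\alpha\|^2=2\|\Sym\nabla\alpha\|^2+\|\alpha\hook H\|^2\,.
\]
Let $X\in\lie i$. Then $X\hook H$ is closed and $b_2(S)=0$, so $X\hook H=d\xi$ with $d^*\xi=0$. The formula for $\alpha=X$ shows that $\|dX\|=\|d\xi\|$. As $H$ is coclosed, it is orthogonal to $d(\xi\wedge X)$, whence
\[
(dX,\xi\hook H)=(\xi\wedge dX,H)=(X\wedge d\xi,H)=\|d\xi\|^2\,.
\]
The formula for $\alpha=\xi$ now yields
\[
\|dX-\xi\hook H\|^2+2\|\Sym\nabla\xi\|^2=\|dX\|^2-2\|d\xi\|^2+\|d\xi\|^2=0\,.
\]
So $\xi$ is Killing and $dX=\xi\hook H$. Therefore $\frac12(X\pm\xi)\in\lie p_\pm$.
\end{proof}

\begin{lemma}[cf.\ \cite{Oz}]\label{le:Ozeki}
There is a decomposition $\lie i=\lie k\oplus\lie c$ into ideals such that the projections $\mfs\to\lie k$ and $\lie l\to\lie c$ are isomorphisms.
\end{lemma}
\begin{proof}
Multiplication $S\times L\to I$ is a diffeomorphism. So $L$ is connected, and $\pi_1(L)\to\pi_1(I)$ and $\pi_3(S)\oplus\pi_3(L)\to\pi_3(I)$ are isomorphisms. The first statement shows that the centre of $\lie l$ projects isomorphically onto the centre of $\lie i$.

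For a compact connected Lie group, $\pi_3\otimes\bR$ has a basis indexed by the simple ideals of its Lie algebra. In these bases, the second isomorphism has a zero entry wherever a simple ideal of $\mfs$ or $\lie l$ projects trivially to a simple ideal of $\lie i$. Its determinant is non-zero. Hence we can match the simple ideals of $\mfs$ and of $\lie l$ bijectively with those of $\lie i$ in such a way that each projects non-trivially, and so injectively, to its partner. Counting dimensions, all these projections are isomorphisms.

If an ideal of $\mfs$ maps onto a simple ideal of $\lie i$, then the complementary ideal of $\mfs$ maps to the centre of that simple ideal, which is zero. The same holds for $\lie l$. It therefore suffices to let $\lie k$ be the sum of the partners of the simple ideals of $\mfs$, and $\lie c$ the complementary ideal.
\end{proof}

\begin{proposition}\label{pro:semisimple}
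There are an Einstein coupling on $\mfs$ and a twist $\gamma$ such that $g=(1-\gamma)^*g_P$ and $H=(1-\gamma)^*H_P$. If $(g,H)$ is Bismut flat, one can take $P=0$.
\end{proposition}
\begin{proof}
Let $K\subseteq I$ be the compact connected normal subgroup with Lie algebra $\lie k$. As $\lie k$ is complementary to $\lie l$, the orbit map $K\to S$ of the identity is a covering, hence a diffeomorphism. We use it to transfer $(g,H)$ to a left-invariant pair on $K$.

A simple ideal $\lie k_j$ of $\lie k$ is an ideal of $\lie i$, and $\lie k_j=[\lie k_j,\lie p_+]+[\lie k_j,\lie p_-]$ by Lemma \ref{le:Killing}. So $\lie k_j$ lies in $\lie p_+$ or in $\lie p_-$. Thus $\lie k=\lie k_+\oplus\lie k_-$ with ideals $\lie k_\pm\subseteq\lie p_\pm$. By Proposition \ref{pro:coupling}, the pair on $K$ is $(g_P,H_P)$ for an Einstein coupling.

Identify $S$ with $K$ as Lie groups by means of the projection $\mfs\to\lie k$. The subgroup generated by $\lie c$ commutes with $K$, so it acts on $K$ by right translations. Hence $x\in S$ acts on $K$ by $y\mapsto xy\gamma(x)^{-1}$ for an endomorphism $\gamma$, and $\Ad(\gamma(S))$ preserves $g_P$. The orbit map $x\mapsto x\gamma(x)^{-1}$ pulls $(g_P,H_P)$ back to $(g,H)$, and its differential $1-\gamma$ is invertible. For large $n$, the map $\gamma$ restricts to an automorphism of the compact semisimple Lie algebra $\gamma^n(\mfs)$. An automorphism of a non-zero compact semisimple Lie algebra fixes a non-zero vector \cite{BM}. Therefore $\gamma^n(\mfs)=0$, and $\gamma$ is a twist.

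Suppose that $(g,H)$ is Bismut flat. Then evaluation at the identity maps each of $\lie p_\pm$ bijectively onto the tangent space, and takes the bracket of vector fields to $(U,V)\mapsto\mp H_UV$. So $H_UV$ is a Lie bracket for which $g$ is invariant, and the images of $\lie k_+$ and $\lie k_-$ are complementary perfect ideals. Such ideals are orthogonal, that is, $P=0$.
\end{proof}

\section{Generalised Einstein Riemannian Lie algebras up to dimension ten}\label{sec:low}

By Theorem \ref{th:main}, a classification amounts to solving \eqref{eq:coupling}. Proposition \ref{pro:su2} below does this for an infinite series of Lie algebras, which is enough for the following result.

\begin{theorem}\label{th:ten}
Let $(\mfg,H,\cG_g,\delta)$ be a generalised Einstein Riemannian Lie algebra with $\dim\mfg\leq10$. Then, up to the sign of $H$, the space $(G,g,H)$ is isometric to $(S,g_P,H_P)\times\bR^m$ for a coupling of exactly one of the following types:
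\begin{enumerate}[(i)]
\item $P=0$,
\item $\mfs=\su(2)^2$ or $\mfs=\su(2)^3$, and $P$ has rank one,
\item $\mfs_+=\su(2)^2$, $\mfs_-=\su(2)$ and $P=\sigma\circ\pr_\Delta$, where $\Delta$ is the diagonal and $\sigma\colon\Delta\to\su(2)$ is an isomorphism of norm less than one.
\end{enumerate}
All these couplings are Einstein, and their curvature ranks are $0$, $1$ and $3$, respectively.
\end{theorem}
\begin{proof}
The last sentence follows from Example \ref{ex:partial} and shows that the types are mutually exclusive. Bismut flat solutions are of type (i) by Theorem \ref{th:main}. Otherwise $\mfs_+$ and $\mfs_-$ are both non-zero. As $\dim\mfs\leq10$, we may assume after exchanging them that $\mfs_+=\su(2)$ and $\mfs_-=\su(2)^r$ with $r\leq2$. By Lemma \ref{le:remove} and Proposition \ref{pro:su2}, we may further assume that $P$ has rank one, or that $P^*$ is a partial homomorphism defined on a subalgebra $\Delta\cong\su(2)$. In the second case $\Delta$ is not an ideal, by \eqref{eq:rank}. So it is a diagonal in $\su(2)^2$, and exchanging $\mfs_\pm$ gives (iii).
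\end{proof}

\subsection{Two general lemmas}
The first lemma removes the components of $P$ which are homomorphisms.

\begin{lemma}\label{le:remove}
Let $\mfs_-=\mfs'\oplus\mfs''$ be a sum of ideals and $P=P'+\sigma$, where $P'$ takes values in $\mfs'$ and $\sigma\colon\mfs_+\to\mfs''$ is a homomorphism. Replace $q$ on $\mfs_+$ by $q-\sigma^*q$. Then $P'$ is a coupling for the new scalar product, and $(g_P,H_P)$ is isometric to $(g_{P'},H_{P'})$.
\end{lemma}
\begin{proof}
The new form is invariant, and $|X|^2-|\sigma X|^2>|P'X|^2$ for $X\neq0$. The map $\gamma:=\sigma\circ\pr_+$ is a twist of the new coupling. Substituting in the definitions gives $g_P=(1-\gamma)^*g_{P'}$ and $H_P=(1-\gamma)^*H_{P'}$, so Lemma \ref{le:twist} applies.
\end{proof}

The second lemma rewrites \eqref{eq:coupling} as an equation in the quadratic Lie algebra $(\mfs,\eta)$, compare \cite{SV}. The form $\eta$ is positive definite on the graph $\lie v:=\{X+PX\}$ and negative definite on its $\eta$-orthogonal complement $\lie v^\perp=\{P^*Z+Z\}$. Let $U^\perp$ now denote the component of $U\in\mfs$ in $\lie v^\perp$.

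\begin{lemma}\label{le:graph}
Let $(u_j)$ be an $\eta$-orthonormal basis of $\lie v$. The coupling is Einstein if and only if $\sum_j[u_j,[u_j,u]^\perp]\in\lie v$ for all $u\in\lie v$.
\end{lemma}
\begin{proof}
Write $u=Y+PY$, $u_j=X_j+PX_j$ and $v=P^*Z+Z$. From $\eta([u,u_j],v)=q(D_YX_j,Z)$ we get $[u,u_j]^\perp=P^*W_j+W_j$ with $W_j=-\bar ND_YX_j$. Hence
\[
\eta([u_j,[u_j,u]^\perp],v)=\eta([v,P^*W_j+W_j],u_j)=q(\bar D_Z\bar ND_YX_j,X_j)\,.
\]
The $X_j$ are orthonormal for $q(N^{-1}\cdot,\cdot)$, so the sum over $j$ is $\tr(\bar D_Z\bar ND_YN)$.
\end{proof}

\subsection{The case $\mfs_+=\su(2)$ and $\mfs_-=\su(2)^r$}
\begin{proposition}\label{pro:su2}
Consider a coupling with $\mfs_+=\su(2)$ and $\mfs_-=\su(2)^r$. Use Lemma \ref{le:remove} to remove all components of $P$ in simple ideals which are homomorphisms, and let $P'$ be the remaining coupling. Then $P$ is Einstein if and only if $P'$ has rank at most one or $P'^*$ is a partial homomorphism defined on a subalgebra isomorphic to $\su(2)$.
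\end{proposition}
\begin{proof}
Sufficiency follows from Example \ref{ex:partial}. For necessity, we may discard the ideals in which $P'$ has no component. So assume that $r\geq1$ and that $P$ is Einstein and has no component which is a homomorphism. In particular, no component is zero. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

\emph{Step 1: the equation in one simple ideal.} Choose an $\eta$-orthonormal basis $(u_1,u_2,u_3)$ of $\lie v$ and write
\[
[u_j,u_k]=hu_i+w_i\,,\qquad h=\eta([u_1,u_2],u_3)\,,\quad w_i\in\lie v^\perp\,.
\]
After rotating the basis and possibly changing its sign, $h\geq0$, the $w_i$ are orthogonal, and the numbers $\omega_i:=-\eta(w_i,w_i)$ satisfy $\omega_1\geq\omega_2\geq\omega_3\geq0$. As $P$ is not a homomorphism, $\omega_1>0$. Put $\lambda_i:=\omega_j+\omega_k$. Then $\lambda_1\geq0$ and $\lambda_2,\lambda_3>0$.

By Lemma \ref{le:graph}, the vector $[u_k,w_j]-[u_j,w_k]$ lies in $\lie v$. Pairing it with the basis shows that it equals $\lambda_iu_i$. Identify any one of the $r+1$ simple ideals of $\mfs$ with $(\bR^3,\times)$, and let $x_i$ be the component of $u_i$ in it. We obtain
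\begin{equation}\label{eq:vector}
(\lambda_i+|x_j|^2+|x_k|^2)\,x_i-(x_i\cdot x_j)\,x_j-(x_i\cdot x_k)\,x_k=2h\,x_j\times x_k\,.
\end{equation}
Taking scalar products with $x_j$ and $x_k$ gives, for all distinct $a,b,c$,
\[
(\lambda_a+|x_c|^2)(x_a\cdot x_b)=(x_a\cdot x_c)(x_b\cdot x_c)\,.
\]
We use this for $(a,b,c)=(2,1,3)$, $(3,1,2)$ and $(2,3,1)$, where $\lambda_a>0$. If one of the three scalar products vanishes, then so do the others. If none vanishes, multiplying the first two equations gives $(x_2\cdot x_3)^2>|x_2|^2|x_3|^2$, which is impossible. So the $x_i$ are orthogonal. After an automorphism of the ideal, $x_i=\xi_ie_i$ for the standard basis $(e_i)$, and \eqref{eq:vector} becomes
\begin{equation}\label{eq:scalar}
\xi_i(\lambda_i+\xi_j^2+\xi_k^2)=2h\,\xi_j\xi_k\,.
\end{equation}
It is not possible that exactly two of the $\xi_i$ are non-zero. If exactly one is, then it is $\xi_1$, and $\lambda_1=0$. If all three are non-zero, we call the ideal \emph{full}. Then $h\xi_1\xi_2\xi_3>0$, and we can arrange that all $\xi_i>0$. The ideal $\mfs_+$ is full. No ideal of $\mfs_-$ has the same triple $\xi$ as $\mfs_+$, since the corresponding component of $P$ would be a homomorphism.

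\emph{Step 2: the case $\lambda_1=0$.} Here $w_2=w_3=0$. In a full ideal this says that $\xi_3\xi_1=h\xi_2$ and $\xi_1\xi_2=h\xi_3$, so $\xi_1=h$ and $\xi_2=\xi_3$. Then \eqref{eq:scalar} gives $\xi_2^2=h^2-\lambda_2$. Thus all full ideals have the same triple, and $\mfs_+$ is the only one. Consequently $u_2,u_3\in\mfs_+$, and $P$ has rank one.

\emph{Step 3: the case $\lambda_1>0$.} Now every ideal is full. Put $\rho_i:=\xi_j\xi_k/\xi_i>0$, so that $\xi_i^2=\rho_j\rho_k$, and let $2\nu:=\rho_1+\rho_2+\rho_3-2h$. Equation \eqref{eq:scalar} becomes $\rho_i^2-2\nu\rho_i=\lambda_i$. Hence
\[
\rho_i=\nu+\sqrt{\nu^2+\lambda_i}\,,\qquad2h=\nu+\sum_{i=1}^3\sqrt{\nu^2+\lambda_i}\,.
\]
The right-hand side of the second equation is a strictly convex function of $\nu$, so at most two triples $\xi$ occur. One of them belongs to $\mfs_+$, and all ideals of $\mfs_-$ share the other. Therefore $P$ is a bijection onto a diagonal subalgebra $\Delta\cong\su(2)$. By Lemma \ref{le:graph}, it is also an Einstein coupling on $\mfs_+\oplus\Delta$.

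Choose $q$-orthonormal bases with $[e_j,e_k]=\alpha e_i$ in $\mfs_+$ and $[f_j,f_k]=\beta f_i$ in $\Delta$, where $\alpha,\beta>0$, such that $Pe_i=t_if_i$. Then $0<|t_i|<1$, and
\[
D_{e_j}e_k=(\alpha t_i-\beta t_jt_k)f_i\,,\qquad\bar D_{f_j}f_k=(\beta t_i-\alpha t_jt_k)e_i\,.
\]
Equation \eqref{eq:coupling} for $Y=e_i$ and $Z=f_i$ reads
\begin{equation}\label{eq:t}
(\alpha^2+\beta^2)\,t_i(t_j^2+t_k^2)=2\alpha\beta\,t_jt_k(1+t_i^2)\,.
\end{equation}
Put $y_i:=t_i^2$ and $c:=2\alpha\beta t_1t_2t_3/(\alpha^2+\beta^2)$. By \eqref{eq:t}, $c>0$ and each $y_i$ is a root of $y^2-(y_1+y_2+y_3-c)y+c$. If, say, $y_1\neq y_2$, then Vieta's formulas give $y_3=c=y_1y_2$. This number is smaller than both roots, a contradiction. So the $y_i$ coincide, and after changing an even number of signs, $t_1=t_2=t_3=t>0$. Now \eqref{eq:t} gives $t=\alpha/\beta$ or $t=\beta/\alpha$. The first value would make $P$ a homomorphism. For the second, $P^*|_\Delta$ is a homomorphism, and $P^*$ vanishes on the orthogonal complement of $\Delta=P(\mfs_+)$.
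\end{proof}

\subsection{A solution which does not come from a partial homomorphism}
The conclusion that partial homomorphisms suffice fails in higher dimensions. Couplings of the shape used below also appear in \cite{GPSSS}.

\begin{example}\label{ex:su3}
Write $\su(3)=\lie t\oplus\lie m$, where $\lie t$ is a Cartan subalgebra and $\lie m$ is its orthogonal complement for the Killing form $\mathsf B$. Take $\mfs_\pm=\su(3)$ with $q|_{\mfs_+}=-\mathsf B$ and $q|_{\mfs_-}=-c\,\mathsf B$, where $0<c<1$. Let $P$ be the identity on $\lie t$ and multiplication by $\lambda\in(-1,0)$ on $\lie m$. Then $P^*=cP$, and $N=\bar N$ equals $(1-c)^{-1}$ on $\lie t$ and $(1-c\lambda^2)^{-1}$ on $\lie m$. For $A\in\lie t$ and $X,Y\in\lie m$ we find
\begin{align*}
D_A&=0\,,&D_XY&=(1-\lambda^2)[X,Y]_{\lie t}+\lambda(1-\lambda)[X,Y]_{\lie m}\,,\\
\bar D_XA&=c\lambda(1-c)[X,A]\,,&(\bar D_XY)_{\lie m}&=c\lambda(1-c\lambda)[X,Y]_{\lie m}\,.
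\end{align*}
Equation \eqref{eq:coupling} is trivial for $Y\in\lie t$. For $Y\in\lie m$ and $Z\in\lie t$, its left-hand side is a multiple of $\mathsf B(Y,Z)=0$. Let $Y,Z\in\lie m$. All roots of $\su(3)$ have squared length $\frac13$, which gives
\[
\tr(\pr_{\lie t}\ad_Y\ad_Z|_{\lie t})=\tr(\pr_{\lie m}\ad_Y\pr_{\lie m}\ad_Z|_{\lie m})=\tfrac13\mathsf B(Y,Z)\,.
\]
Hence
\[
\tr(D_YN\bar D_Z\bar N)=\frac{c\lambda(1-\lambda)}{3(1-c\lambda^2)^2}\,\bigl(1+2\lambda-2c\lambda^2-c\lambda^3\bigr)\,\mathsf B(Y,Z)\,.
\]
For every $c$ the cubic has a root in $(-\frac12,0)$, for instance $\lambda=-\frac25$ when $c=\frac{25}{32}$. Such a root defines an Einstein coupling.

From $D_X^*A=-c(1-\lambda^2)[X,A]$ and \eqref{eq:curv} we obtain
\[
\bigl(\cR(X,Y)A\bigr)_{\lie m}=-\frac{\lambda(1-\lambda)(1-c)}{1-c\lambda^2}\,[[X,Y]_{\lie m},A]\qquad(X,Y\in\lie m,\ A\in\lie t)\,.
\]
The vectors $[X,Y]_{\lie m}$ span $\lie m$, and no non-zero element of $\lie m$ commutes with $\lie t$. So the curvature rank is at least $6$.

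Suppose that this solution were isometric, up to the sign of $H$, to one defined by a partial homomorphism. The Lie algebra of the latter would have dimension $16$ and, by comparing $\pi_3$, two simple ideals. So it would again be $\su(3)\oplus\su(3)$. As the solution is not Bismut flat, $\Delta$ would be a proper subalgebra of $\su(3)$. By \eqref{eq:rank}, the curvature rank would then be at most $\dim\Delta\leq4$, a contradiction.
\end{example}

\end{document}
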